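\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,enumerate,mathptmx,microtype,cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand\conv{\operatorname{conv}}
\newcommand\inter{\operatorname{int}}
\newcommand\ca{\operatorname{ca}}
\newcommand\dep{\operatorname{depth}}
\newcommand\vol{\operatorname{vol}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\ba{\mathbf{a}}
\newcommand\be{\mathbf{e}}
\newcommand\bp{\mathbf{p}}
\newcommand\bq{\mathbf{q}}
\newcommand\bt{\mathbf{t}}
\newcommand\bv{\mathbf{v}}
\newcommand\bw{\mathbf{w}}
\newcommand\bx{\mathbf{x}}
\newcommand\by{\mathbf{y}}
\newcommand\bz{\mathbf{z}}
\newcommand\bzero{\mathbf{0}}

\begin{document}

\title{Deep lattice points and volumes of centrally symmetric lattice polytopes}
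\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\nu_d$ be the least number such that every $d$-dimensional centrally symmetric lattice polytope with an interior lattice point has one whose coefficient of asymmetry is at most $\nu_d$. Beck and Schymura showed that the corresponding number for zonotopes is of order $d\log\log d$, and they asked how fast $\nu_d$ grows. We prove that the growth is double exponential. More precisely, $\nu_d$ lies between constant multiples of the Sylvester numbers $s_{d-1}$ and $s_{d+1}$, and $\nu_d=c^{(1+o(1))2^d}$ for a constant $c>1$. The same constant governs the largest volume per interior lattice point. We also show that the maximal volume of a centrally symmetric lattice polytope with exactly $k$ interior lattice points is double exponential in $d$ for every even $k\ge2$, whereas it is known to be $(k+1)2^{d-1}$ for odd $k$.
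\end{abstract}

\maketitle

% ####################
\section{Introduction}
% ####################

Central symmetry is the classical hypothesis under which a large convex body is forced to contain lattice points far from its boundary. We investigate how much of this survives for lattice polytopes whose center is not a lattice point.

For a convex body $K\subseteq\RR^d$ and $\bw\in\inter(K)$, the \emph{coefficient of asymmetry} is
\[
\ca(K,\bw):=\min\{\lambda\ge1:\bw-K\subseteq\lambda(K-\bw)\}.
\]
It is small when $\bw$ lies deep inside $K$. Since the work of Hensley~\cite{hensley}, Lagarias \& Ziegler~\cite{lz} and Pikhurko~\cite{pikhurko}, finding an interior lattice point with a small coefficient of asymmetry has been the standard route to volume bounds for lattice polytopes. The bounds involve the \emph{Sylvester sequence} $s_1=2$, $s_{n+1}=1+s_1\cdots s_n$, which satisfies
\begin{equation}\label{eqn:sylvester}
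\sum_{i=1}^n\frac1{s_i}=1-\frac1{s_{n+1}-1}
\qquad\text{and}\qquad
s_n=\left\lfloor E^{2^n}+\tfrac12\right\rfloor,\quad E=1.26408\ldots
\end{equation}
(see~\cite{ahosloane} for the second formula). Averkov, Kr\"umpelmann \& Nill~\cite{akn20} proved that a $d$-dimensional lattice polytope with an interior lattice point has one whose coefficient of asymmetry is at most $d(2d+1)(s_{2d+1}-1)-1$. Simplices of the type introduced by Zaks, Perles \& Wills~\cite{zpw} show that no bound below $s_{d+1}-2$ is possible; see~\cite{akn15}.

Lattice zonotopes behave very differently. Motivated by the lonely runner conjecture, Beck \& Schymura~\cite{bs} determined the optimal bound for this class, and it is only of order $d\log\log d$. They then asked about the class in between. Call a polytope \emph{symmetric} if it is invariant under the reflection in some point, which need not be integral. Let $\nu_d$ be the least number such that every $d$-dimensional symmetric lattice polytope $P$ with $\inter(P)\cap\ZZ^d\ne\varnothing$ has an interior lattice point $\bw$ with $\ca(P,\bw)\le\nu_d$.

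\begin{question}[{Beck \& Schymura~\cite[Section~8.2]{bs}}]\label{qu:bs}
Find $\nu_d$, or at least its asymptotic behavior.
\end{question}

The results just quoted leave everything between $d\log\log d$ and $2^{O(4^d)}$ open. Our main theorem determines $\log\nu_d$ asymptotically, in terms of a single constant.

\begin{theorem}\label{thm:main}
For every $d\ge3$,
\begin{equation}\label{eqn:main-bounds}
\tfrac92\,(s_{d-1}-1)-1\ \le\ \nu_d\ \le\ 2s_{d+1}-3 .
\end{equation}
Moreover, there is a constant $c$ with $1.124<\sqrt E\le c\le E^2<1.598$ such that
\[
\nu_d=c^{(1+o(1))\,2^d}\qquad\text{as }d\to\infty .
\]
\end{theorem}

Thus the small bound for zonotopes is not a consequence of their symmetry. Our examples are crosspolytopes, and in dimension $d+2$ they are worse than the simplices mentioned above are in dimension $d$.

There is a parallel phenomenon for the volume. Let $P$ be a symmetric lattice polytope with exactly $k\ge1$ interior lattice points. These come in pairs, except possibly for the center, so $k$ is odd if and only if the center is a lattice point. In this case van der Corput's extension of Minkowski's theorem (see~\cite{gl}) gives
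\[
\vol(P)\le(k+1)\,2^{d-1},
\]
and a box attains this bound. For even $k$ the order of magnitude is entirely different.

\begin{theorem}\label{thm:volume}\
\begin{enumerate}[(i)]
\item For every $d\ge6$ and every even $k\ge2$, there is a $d$-dimensional symmetric lattice polytope $P$ with exactly $k$ interior lattice points and
\[
\vol(P)>6k\,\frac{2^d}{d!}\,(s_{d-4}-1)^2 .
\]
\item With the constant $c$ of Theorem~\ref{thm:main},
\[
\sup_P\ \frac{\vol(P)}{\#(\inter(P)\cap\ZZ^d)}=c^{(1+o(1))\,2^d},
\]
where $P$ ranges over the $d$-dimensional symmetric lattice polytopes with an interior lattice point.
\end{enumerate}
\end{theorem}

These theorems answer the asymptotic part of Question~\ref{qu:bs} on the logarithmic scale. We do not determine the exact value of $\nu_d$ or of $c$, and we make no progress on the lonely runner conjecture itself.

The new ingredients are a lifting construction, which gives the lower bounds, and a recursive inequality among the numbers $\nu_d$, which gives the existence of $c$. The upper bound in~\eqref{eqn:main-bounds} adapts known tools. These are the reduction to crosspolytopes from~\cite{bs}, the product-sum inequalities for simplices from~\cite{averkov,akn15}, and an argument of Soundararajan~\cite{sound} on Egyptian fractions.

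Section~\ref{sect:depth} restates the problem in terms of norms and describes the inclusion-minimal polytopes. Section~\ref{sect:examples} contains the constructions, and Section~\ref{sect:upper} the upper bound in~\eqref{eqn:main-bounds}. In Section~\ref{sect:growth} we project along short lattice vectors and complete the proofs of both theorems. Section~\ref{sect:outlook} lists the questions that remain.

% ####################
\section{The Depth of a Symmetric Lattice Polytope}\label{sect:depth}
% ####################

It is convenient to put the center at the origin and move the lattice instead. An \emph{affine lattice} $\Lambda\subseteq\RR^d$ is a translate of a lattice of rank $d$. That lattice is $\Lambda-\Lambda$, and we write $\det\Lambda$ for its determinant. A \emph{symmetric pair} $(K,\Lambda)$ consists of an affine lattice with $\Lambda=-\Lambda$ and a $d$-dimensional polytope $K=-K$ with vertices in $\Lambda$.

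Twice the center of a symmetric lattice polytope is a sum of two vertices, so it is integral. Hence, up to affine transformations, symmetric pairs are the same as symmetric lattice polytopes. Under this correspondence the volume becomes $\vol(K)/\det\Lambda$.

Let $\|\cdot\|_K$ be the norm with unit ball $K$, and define
\[
\dep(K,\Lambda):=1-\min_{\bx\in\Lambda}\|\bx\|_K\ \in[0,1].
\]
The depth is positive if and only if $\inter(K)\cap\Lambda\ne\varnothing$, and it equals $1$ if and only if $\bzero\in\Lambda$. Let $\eps_d$ be the infimum of the positive depths of $d$-dimensional symmetric pairs, and put $\eps_0:=1$.

The inclusion $\bw-K\subseteq\lambda(K-\bw)$ is equivalent to $(\lambda+1)\bw\in(\lambda-1)K$. Therefore $\ca(K,\bw)=(1+\|\bw\|_K)/(1-\|\bw\|_K)$, as in~\cite[Section~2]{bs}, and
\begin{equation}\label{eqn:nu-eps}
\nu_d=\frac2{\eps_d}-1 .
\end{equation}
The pair $(K\times[-1,1],\Lambda\times\ZZ)$ has the same depth as $(K,\Lambda)$, so the sequence $(\eps_d)$ is non-increasing.

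We call a pair $(K,\Lambda)$ \emph{minimal} if $0<\dep(K,\Lambda)<1$ and there is no symmetric pair $(K',\Lambda)$ of positive depth with $K'\subsetneq K$. Shrinking $K$ cannot increase the depth, and $K\cap\Lambda$ is finite. So every pair with depth in $(0,1)$ contains a minimal pair whose depth is no larger.

Part~(i) below is the reduction to crosspolytopes from~\cite[Section~8.2]{bs}. An exchange of vertices like the one in part~(iii) is used in~\cite{acddf} for polytopes with an integral center.

\begin{proposition}\label{prop:minimal}
Let $(K,\Lambda)$ be a minimal pair of depth $\eps$. After a linear change of coordinates, the following hold.
\begin{enumerate}[(i)]
\item $K=\conv\{\pm\be_1,\dots,\pm\be_d\}$, and there is an $\alpha\in\Lambda$ with $\alpha_1\ge\dots\ge\alpha_d\ge0$ and $\alpha_1+\dots+\alpha_d=1-\eps$.
\item $\det\Lambda\le\eps$.
\item $\#(\inter(K)\cap\Lambda)\le2^d$.
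\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\alpha\in\Lambda$ have minimal norm, so $\alpha\ne\bzero$. Triangulate a facet containing $\alpha/\|\alpha\|_K$ without adding vertices. This gives linearly independent vertices $\bv_1,\dots,\bv_d$ whose convex hull contains $\alpha/\|\alpha\|_K$. The crosspolytope $\conv\{\pm\bv_i\}\subseteq K$ has $\alpha$ in its interior, so it equals $K$. Take the $\bv_i$, suitably ordered, as the coordinate vectors.

(ii) The lattice $\Lambda-\Lambda$ contains all vectors $\be_i\pm\be_j$. It therefore contains the lattice $D$ of integer vectors with even coordinate sum, which has determinant $2$. The index is $N=2/\det\Lambda$, and so $N(\be_1-\alpha)\in D$. This vector has coordinate sum $N\eps>0$, whence $N\eps\ge2$.

(iii) We show that each closed orthant contains at most one point of $\inter(K)\cap\Lambda$. Suppose that $\bx\ne\by$ are two such points. We may assume that both are non-negative and that $\|\bx\|_1\le\|\by\|_1$. Put $\mu=\min\{x_i/y_i:y_i>0\}$, and say that the minimum is attained for $i=1$. Then $\mu<1$, since otherwise $\bx\ge\by$ coordinatewise, which would force $\bx=\by$.

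The polytope $K'=\conv\{\pm\by,\pm\be_2,\dots,\pm\be_d\}$ is $d$-dimensional and properly contained in $K$. The vector $\bx-\mu\by$ is non-negative and its first coordinate vanishes. Hence
\[
\|\bx\|_{K'}\le\mu+\|\bx-\mu\by\|_1=\|\bx\|_1+\mu(1-\|\by\|_1)<\|\bx\|_1+1-\|\by\|_1\le1 ,
\]
which contradicts minimality.
\end{proof}

% ####################
\section{Symmetric Polytopes Without Deep Lattice Points}\label{sect:examples}
% ####################

In the simplices of Zaks, Perles and Wills, each coordinate of an interior lattice point contributes at least $1/s_i$ to a sum that must stay below $1$. This works because points with a zero coordinate lie on the boundary. In a crosspolytope, such points can be interior.

We get around this by building the polytope over a fixed three-dimensional base. The lattice is sheared so that the new coordinates cannot vanish over the interior lattice points of the base. They may vanish over the other lattice points, which does no harm.

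\begin{proposition}\label{prop:lifting}
Let $(K_0,\Lambda_0)$ be a symmetric pair in $\RR^3$, let $\bp_1,\dots,\bp_m\in K_0\cap\Lambda_0$, and let $r_1,\dots,r_m$ be positive integers. Let $\gamma:\RR^3\to\RR$ be a linear function that is integral on the vertices of $K_0$ and on the $\bp_i$. Then
\begin{align*}
K&:=\conv\big((K_0\times\{\bzero\})\cup\{\pm(\bp_i,\be_i):1\le i\le m\}\big),\\
\Lambda&:=\{(\bx,\bt)\in\Lambda_0\times\RR^m:r_it_i\in\gamma(\bx)+\ZZ\text{ for all }i\}
\end{align*}
form a symmetric pair of dimension $d=m+3$. Its norm satisfies
\begin{equation}\label{eqn:lifted-norm}
\|(\bx,\bt)\|_K=\sum_{i=1}^m|t_i|+\Big\|\bx-\sum_{i=1}^mt_i\bp_i\Big\|_{K_0}\ \ge\ \|\bx\|_{K_0},
\end{equation}
and its volume is
\begin{equation}\label{eqn:lifted-volume}
\frac{\vol(K)}{\det\Lambda}=\frac{6\cdot2^m\,r_1\cdots r_m}{d!}\cdot\frac{\vol(K_0)}{\det\Lambda_0}\,.
\end{equation}
\end{proposition}

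\begin{proof}
The linear map $(\bx,\bt)\mapsto(\bx,(r_it_i-\gamma(\bx))_i)$ has determinant $r_1\cdots r_m$ and takes $\Lambda$ onto $\Lambda_0\times\ZZ^m$. So $\Lambda=-\Lambda$ is an affine lattice of determinant $\det\Lambda_0/(r_1\cdots r_m)$. It contains the vertices of $K$ by the assumption on $\gamma$.

The volume-preserving shear $(\bx,\bt)\mapsto(\bx-\sum t_i\bp_i,\bt)$ takes $K$ onto the unit ball of the norm $\|\bx\|_{K_0}+\|\bt\|_1$. This proves the equality in~\eqref{eqn:lifted-norm}, and the inequality follows from $\|\bp_i\|_{K_0}\le1$. That unit ball has volume
\[
\vol(K_0)\int_{\|\bt\|_1\le1}(1-\|\bt\|_1)^3\,d\bt=\vol(K_0)\,\frac{3!\,2^m}{(m+3)!}\,,
\]
which gives~\eqref{eqn:lifted-volume}.
\end{proof}

Our first base is an octahedron. By~\eqref{eqn:nu-eps}, the next proposition is the lower bound in~\eqref{eqn:main-bounds}.

\begin{proposition}\label{prop:lower}
For every $d\ge3$ there is a $d$-dimensional symmetric pair of depth $\dfrac{4}{9(s_{d-1}-1)}$.
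\end{proposition}

\begin{proof}
Let $K_0=\conv\{\pm\be_1,\pm\be_2,\pm\be_3\}$ and
\[
\Lambda_0=\left\{\tfrac19\ba:\ \ba\in\ZZ\,(1,2,4)+9\ZZ^3,\ \ a_1+a_2+a_3\text{ odd}\right\}.
\]
This is a symmetric pair, and $\bp=\frac13(1,-1,1)$ lies in $K_0\cap\Lambda_0$.

To find the interior lattice points, it suffices by symmetry to consider $\ba\equiv Q\,(1,2,4)\pmod 9$ with $0\le Q\le4$. For $Q\in\{0,3\}$ we have $\|\ba\|_1\ge9$. For $Q\in\{1,2,4\}$ the residue class has a unique shortest vector, which has $\ell_1$-norm $7$. Since $\|\ba\|_1$ is odd, all other admissible vectors of the class have norm at least $9$. So the interior lattice points are, up to sign, the three points $\bx$ in Table~\ref{tbl:base}. The table also lists the sign vector $\sigma$ of $\bx$, the number $\theta=\langle\sigma,\bp\rangle$, and the value of $\gamma(\bx):=6x_1$. In every row
\[
\langle\sigma,\bx\rangle=\tfrac79\qquad\text{and}\qquad\gamma(\bx)\in-\theta+\ZZ .
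\]

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$\bx$&$\sigma$&$\theta$&$\gamma(\bx)$\\ \hline
$\frac19(1,2,4)$&$(1,1,1)$&$\frac13$&$\frac23$\\ \hline
$\frac19(2,4,-1)$&$(1,1,-1)$&$-\frac13$&$\frac43$\\ \hline
$\frac19(4,-1,-2)$&$(1,-1,-1)$&$\frac13$&$\frac83$\\ \hline
\end{tabular}
\medskip
\caption{The interior lattice points of the octahedron, up to sign.}
\label{tbl:base}
\end{table}

The function $\gamma$ is integral on $\pm\be_i$ and on $\bp$. We apply Proposition~\ref{prop:lifting} with $m=d-3$, $\bp_i=\bp$ and $r_i=s_{i+1}$. By~\eqref{eqn:sylvester},
\[
\sum_{i=1}^m\frac1{r_i}=\frac12-\frac1{s_{d-1}-1}\,.
\]
Let $(\bx,\bt)\in\inter(K)\cap\Lambda$. By~\eqref{eqn:lifted-norm} we may assume that $\bx$ is in the table. For $\theta=\pm\frac13$, the convex function $\tau\mapsto|\tau|-\theta\tau$ has its minimum at $0$. It takes the value $\frac49$ at $-\theta$ and at $2\theta$, which are the two points of $-\theta+\ZZ$ adjacent to $0$. Since $r_it_i\in-\theta+\ZZ$, we obtain
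\begin{align*}
\|(\bx,\bt)\|_K&\ge\sum_{i=1}^m|t_i|+\Big\langle\sigma,\bx-\sum_{i=1}^mt_i\bp\Big\rangle
=\frac79+\sum_{i=1}^m\big(|t_i|-\theta t_i\big)\\
&\ge\frac79+\frac49\sum_{i=1}^m\frac1{r_i}=1-\frac{4}{9(s_{d-1}-1)}\,.
\end{align*}

It remains to attain this value. Take $\bx=\frac19(1,2,4)$ and $t_i=\frac2{3r_i}$, so that $(\bx,\bt)\in\Lambda$. The sum $T=\sum t_i$ lies in $[0,\frac13)$. Hence $\bx-T\bp=\frac19(1-3T,\,2+3T,\,4-3T)$ is non-negative, and both inequalities above are equalities.
\end{proof}

The base $K_0$ above is a crosspolytope, and so the shear in the proof of Proposition~\ref{prop:lifting} shows that $K$ is one as well. Using a cube as the base, we can prescribe the number of interior lattice points.

\begin{proof}[Proof of Theorem~\ref{thm:volume}(i)]
Let $K_0=[-1,1]^3$, $\gamma(\bx)=x_1$ and
\[
\Lambda_0=\{\bx\in\tfrac13\ZZ\times\ZZ^2:\ 3x_1+x_2+x_3\text{ odd}\}.
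\]
This is a symmetric pair with $\vol(K_0)/\det\Lambda_0=12$. Its only interior lattice points are $\pm\frac13\be_1$, and $\pm\be_2\in K_0\cap\Lambda_0$.

Put $m=d-3\ge3$ and $q=s_1\cdots s_{m-2}=s_{d-4}-1\ge2$. Let $N=\lfloor3k/4\rfloor+1$. There are exactly $k/2$ positive integers below $N$ that are not divisible by $3$. We apply Proposition~\ref{prop:lifting} with
\[
(r_1,\dots,r_m)=(1,s_1,\dots,s_{m-2},qN),\qquad\bp_1=\be_2,\qquad\bp_2=\dots=\bp_m=-\be_2 .
\]
By~\eqref{eqn:lifted-volume},
\[
\frac{\vol(K)}{\det\Lambda}=9\,\frac{2^d}{d!}\,q^2N>6k\,\frac{2^d}{d!}\,q^2 .
\]

By~\eqref{eqn:lifted-norm} and symmetry, we have to show that exactly $k/2$ interior lattice points have $\bx=\frac13\be_1$. For this $\bx$ the lattice condition reads $r_it_i\in\frac13+\ZZ$, and
\[
\|(\bx,\bt)\|_K=\sum_{i=1}^m|t_i|+\max\left\{\tfrac13,\ |t_1-t_2-\dots-t_m|\right\}.
\]
For each $i$, either $t_i=\frac1{3r_i}$ or $|t_i|\ge\frac2{3r_i}$. By~\eqref{eqn:sylvester},
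\[
\frac13+\sum_{i<m}\frac1{3r_i}=1-\frac1{3q}\,.
\]
Since $r_i\le q$ for $i<m$, an interior point must have $t_i=\frac1{3r_i}$ for all $i<m$, and $|t_m|<\frac1{3q}$. Conversely, these conditions imply
\[
t_1-t_2-\dots-t_m=\tfrac1{3q}-t_m\in\big(0,\tfrac13\big),
\]
so the norm is $1-\frac1{3q}+|t_m|<1$. Writing $t_m=\frac{3j+1}{3qN}$ with $j\in\ZZ$, the condition on $t_m$ becomes $|3j+1|<N$. The numbers $|3j+1|$ run exactly once through the positive integers not divisible by $3$, so there are $k/2$ solutions.
\end{proof}

% ####################
\section{Deep Lattice Points in Lattice Crosspolytopes}\label{sect:upper}
% ####################

We turn to the upper bound in~\eqref{eqn:main-bounds}. The coordinates of a deepest point of a crosspolytope obey the same inequalities as the barycentric coordinates of the unique interior lattice point of a simplex~\cite{averkov,akn15}. The proof uses the jumps between lattice points that go back to~\cite{hensley,lz,pikhurko}.

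\begin{lemma}\label{lem:product-sum}
The point $\alpha$ of Proposition~\ref{prop:minimal} satisfies
\begin{equation}\label{eqn:product-sum}
\alpha_1\cdots\alpha_j\le1-\alpha_1-\dots-\alpha_j\qquad\text{for }1\le j\le d .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $T:=1-\alpha_1-\dots-\alpha_j<\alpha_1\cdots\alpha_j$. Note that $T\ge\eps>0$. For $\bq\in\ZZ^j$ put $Q=q_1+\dots+q_j$ and
\[
\by=\sum_{i=1}^jq_i(\alpha-\be_i)\in\Lambda-\Lambda .
\]
The linear map $\bq\mapsto(y_1,\dots,y_j)=(Q\alpha_i-q_i)_{i\le j}$ has determinant $\pm T$. By Minkowski's first theorem there is a $\bq\ne\bzero$ with $|y_i|<\alpha_i$ for all $i\le j$. Here $Q\ne0$, because otherwise $|q_i|<1$ for all $i$. Changing the sign of $\bq$, we may assume that $Q>0$.

Then $\alpha+\by\in\Lambda$ is non-negative, its coordinates for $i>j$ being $(Q+1)\alpha_i$. Its coordinate sum is $1-(Q+1)\eps<1-\eps$. This contradicts the definition of the depth.
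\end{proof}

The next lemma and its proof are due, in essence, to Soundararajan~\cite{sound}; see also~\cite{akn15}. We include the argument since it is short.

\begin{lemma}\label{lem:egyptian}
If $\alpha_1\ge\dots\ge\alpha_n>0$ satisfy~\eqref{eqn:product-sum} for all $j\le n$, then $\sum_{i=1}^n\alpha_i\le\sum_{i=1}^n1/s_i$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Suppose that the conclusion fails. Then~\eqref{eqn:sylvester} and~\eqref{eqn:product-sum} give $\prod_{i=1}^ns_i\alpha_i<1$. Let $\ell\le n$ be the largest index with $\prod_{i=\ell}^ns_i\alpha_i<1$. By maximality,
\[
B_j:=-\sum_{i=\ell}^j\log(s_i\alpha_i)>0\qquad\text{for }\ell\le j\le n .
\]
Put $\alpha_{n+1}=0$. The inequality $u-1\ge\log u$ and summation by parts yield
\[
\sum_{i=\ell}^n\Big(\frac1{s_i}-\alpha_i\Big)\ge-\sum_{i=\ell}^n\alpha_i\log(s_i\alpha_i)=\sum_{i=\ell}^n(\alpha_i-\alpha_{i+1})B_i\ge0 .
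\]
Adding the induction hypothesis for $\alpha_1,\dots,\alpha_{\ell-1}$ gives a contradiction.
\end{proof}

We apply Lemma~\ref{lem:egyptian} to the non-zero coordinates of $\alpha$. By~\eqref{eqn:sylvester}, every minimal pair has depth at least $1/(s_{d+1}-1)$. Therefore
\begin{equation}\label{eqn:eps-lower}
\eps_d\ge\frac1{s_{d+1}-1}\qquad\text{for all }d\ge0,
\end{equation}
and by~\eqref{eqn:nu-eps} this is the upper bound in~\eqref{eqn:main-bounds}.

% ####################
\section{Projections and the Growth Constant}\label{sect:growth}
% ####################

The bounds~\eqref{eqn:main-bounds} do not by themselves show that $2^{-d}\log\nu_d$ converges. For this we compare different dimensions.

For a symmetric pair $(K,\Lambda)$, let $\lambda_1\le\dots\le\lambda_d$ be the successive minima of $K$ with respect to the lattice $\Lambda-\Lambda$. Let $\bz_1,\dots,\bz_d$ be linearly independent vectors of this lattice with $\|\bz_i\|_K=\lambda_i$. Minkowski's second theorem (see~\cite{gl}) states that
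\begin{equation}\label{eqn:minkowski}
\lambda_1\cdots\lambda_d\,\vol(K)\le2^d\det\Lambda .
\end{equation}
The following lemma says that a pair of small positive depth cannot have many short lattice vectors. Projecting along short vectors and then rounding is a device that we borrow from the theory of covering minima of Kannan \& Lov\'asz~\cite{kl}.

\begin{lemma}\label{lem:projection}
If $\eps=\dep(K,\Lambda)>0$, then
\[
\eps_{d-i}\le\eps+\tfrac i2\,\lambda_i\qquad\text{for }1\le i\le d .
\]
\end{lemma}

\begin{proof}
Let $W$ be the linear span of $\bz_1,\dots,\bz_i$. We first find $\bx\in\Lambda$ and $\by\in\bx+W$ with $\|\by\|_K\le1-\eps_{d-i}$. For $i=d$ take $\by=\bzero$. For $i<d$, the images of $K$ and $\Lambda$ in $\RR^d/W$ form a symmetric pair, because $W$ is spanned by lattice vectors. Its norm is the quotient norm, so its depth is at least $\eps>0$, and hence at least $\eps_{d-i}$. This provides $\bx$ and $\by$.

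Write $\by=\bx+\sum_{j\le i}t_j\bz_j$ and round each $t_j$ to a nearest integer. The result is a point of $\Lambda$ of norm at most $1-\eps_{d-i}+\frac i2\lambda_i$. This norm is at least $1-\eps$, which proves the claim.
\end{proof}

\begin{proposition}\label{prop:recursion}
For every $d\ge2$ we have $\ \eps_d\ge\eps_0\,\eps_1\cdots\eps_{d-1}/(d!)^2$.
\end{proposition}

\begin{proof}
It suffices to prove this bound for the depth $\eps$ of a minimal pair. If $\eps\ge\eps_{d-1}/2$, there is nothing to show. Otherwise $\eps<\eps_{d-i}/2$ for all $1\le i\le d$, and Lemma~\ref{lem:projection} gives $\lambda_i\ge\eps_{d-i}/i$. In the coordinates of Proposition~\ref{prop:minimal} we have $\vol(K)=2^d/d!$ and $\det\Lambda\le\eps$. So~\eqref{eqn:minkowski} yields
\[
\frac{\eps_0\cdots\eps_{d-1}}{d!}\le\lambda_1\cdots\lambda_d\le d!\,\det\Lambda\le d!\,\eps .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
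The bounds~\eqref{eqn:main-bounds} were proved in Proposition~\ref{prop:lower} and in~\eqref{eqn:eps-lower}. Put
\[
a_d=\log(1/\eps_d),\qquad S_d=a_0+\dots+a_d,\qquad b_d=2\log d!\,.
\]
These numbers are non-negative, and they are finite by~\eqref{eqn:eps-lower}. Proposition~\ref{prop:recursion} says that $S_d\le2S_{d-1}+b_d$ for $d\ge2$. Hence the non-negative sequence
\begin{equation}\label{eqn:monotone}
\frac{S_d}{2^d}+\sum_{i>d}\frac{b_i}{2^i}\qquad(d\ge1)
\end{equation}
is non-increasing. Write its limit as $2\log c$. The tail sum tends to zero, so
\[
\frac{a_d}{2^d}=\frac{S_d}{2^d}-\frac12\cdot\frac{S_{d-1}}{2^{d-1}}\ \longrightarrow\ \log c .
\]
By~\eqref{eqn:nu-eps}, also $2^{-d}\log\nu_d\to\log c$. Finally,~\eqref{eqn:sylvester} and~\eqref{eqn:main-bounds} give $\sqrt E\le c\le E^2$.
\end{proof}

The usual way to pass from a deep point to a volume bound~\cite{lz,pikhurko} raises the coefficient of asymmetry to the power $d$. This would lose the constant $c$. We avoid the loss by treating the short and the long lattice directions separately.

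\begin{proposition}\label{prop:volume}
If the symmetric pair $(K,\Lambda)$ has $k\ge1$ interior lattice points, then
\[
\frac{\vol(K)}{\det\Lambda}\le k\,(3d)^d\max_{0\le r\le d}\ \eps_{d-r}^{-r}\prod_{0\le j<d-r}\eps_j^{-1}.
\]
\end{proposition}

\begin{proof}
Let $\eps$ be the depth, and let $\alpha\in\Lambda$ have norm $1-\eps$. Let $r$ be the number of indices $i$ with $d\lambda_i\le\eps$.

The points $\alpha+\sum_{i\le r}n_i\bz_i$ with $n_i\in\ZZ$ and $|n_i|<\eps/(d\lambda_i)$ are distinct interior lattice points. An interval $(-u,u)$ contains at least $u$ integers. Hence
\[
\prod_{i\le r}\lambda_i^{-1}\le k\,(d/\eps)^r .
\]
Lemma~\ref{lem:projection} gives $\eps_{d-r}\le\frac32\eps$ if $r\ge1$, and the same inequality is trivial if $r=0$. For $i>r$ we have $\eps<d\lambda_i$, and the lemma gives $\eps_{d-i}\le\frac32d\lambda_i$. Inserting these estimates into~\eqref{eqn:minkowski}, we get
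\[
\frac{\vol(K)}{\det\Lambda}\le2^d\,k\left(\frac{3d}{2\eps_{d-r}}\right)^{r}\prod_{i=r+1}^d\frac{3d}{2\eps_{d-i}}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}(ii)]
For the lower bound, choose a minimal pair of depth $\eps\le2\eps_d$. By Proposition~\ref{prop:minimal} it has at most $2^d$ interior lattice points, and $\vol(K)/\det\Lambda\ge2^d/(d!\,\eps)$. So the supremum is at least
\[
\frac1{2\,d!\,\eps_d}=c^{(1+o(1))2^d}.
\]

For the upper bound, fix $\eta>0$. There is a constant $C\ge0$ such that $a_j\le(\log c+\eta)2^j+C$ for all $j\ge0$. For $0\le r\le d$ it follows that
\[
r\,a_{d-r}+\sum_{0\le j<d-r}a_j\le(\log c+\eta)\,(r+1)\,2^{d-r}+dC\le(\log c+\eta)\,2^d+dC .
\]
By Proposition~\ref{prop:volume}, the logarithm of the supremum is at most $(\log c+\eta)2^d+dC+d\log(3d)$. Since $\eta$ was arbitrary, the theorem follows.
\end{proof}

% ####################
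\section{Outlook and Questions}\label{sect:outlook}
% ####################

\subsection{The value of the constant}

It is known that $\nu_1=2$ and $\nu_2=4$~\cite{bs}, and Theorem~\ref{thm:main} gives $\nu_3\ge8$, $\nu_4\ge26$ and $\nu_5\ge188$. Every term of the sequence~\eqref{eqn:monotone} is an upper bound for $2\log c$. In principle, then, exact values of $\nu_d$ in small dimensions can narrow the range for $c$ from above. A better base in the lifting construction would narrow it from below.

\begin{question}
Is $c=\sqrt E$? In particular, is the lower bound in~\eqref{eqn:main-bounds} attained for all large $d$?
\end{question}

\subsection{A fixed number of interior lattice points}

The polytopes that give the lower bound in Theorem~\ref{thm:volume}(ii) may have up to $2^d$ interior lattice points. For a fixed even $k\ge2$, Theorem~\ref{thm:volume} places the maximal volume between $E^{(1+o(1))2^{d-3}}$ and $c^{(1+o(1))2^d}$.

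\begin{question}
Is the maximal volume of a $d$-dimensional symmetric lattice polytope with exactly two interior lattice points equal to $c^{(1+o(1))2^d}$?
\end{question}

\end{document}
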